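\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\relint}{rel.int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
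\DeclareMathOperator{\dv}{div}

\begin{document}
\sloppy

\title{Monodromy at infinity of degenerate polynomials\\ and Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the largest Jordan blocks in the monodromy at infinity of a polynomial which need be neither convenient nor non-degenerate. The count is a sum over faces of the Newton polyhedron, up to an error bounded by the defect in Khovanskii's genus formula. For arbitrary coefficients on the boundary of the polyhedron, the error vanishes when the interior coefficients are general. For tame polynomials the sum is always a lower bound.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns the Jordan normal form of the monodromy at infinity of a polynomial whose face polynomials have arbitrary singularities. We extend to this setting the formulas of Matsui--Takeuchi \cite{MT} for the large Jordan blocks.

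Let $f=\sum a_vx^v\in\CC[x_1,\dots,x_n]$ with $n\geq2$. Transport along a circle of large radius $R$ defines the monodromy at infinity $\Phi_{n-1}^\infty$ on $H^{n-1}(f^{-1}(R);\CC)$. We write $J_k(\lambda)$ for the number of its Jordan blocks of size $k$ with eigenvalue $\lambda$. Only roots of unity and sizes $k\leq n$ occur, and $J_k(\lambda)=J_k(\overline\lambda)$. Let $\Gamma=\Gamma_\infty(f)$ be the convex hull of $\{0\}\cup\supp f$. We assume throughout that $\dim\Gamma=n$. A face $\gamma$ of $\Gamma$ is \emph{at infinity} if $0\notin\gamma$, and then we put $f_\gamma=\sum_{v\in\gamma}a_vx^v$. Such a face is \emph{interior} if $\relint\gamma$ lies in the interior of the cone $\RR_+\Gamma$. Let $q_1,\dots,q_l$ be the interior vertices, and $d_i$ the greatest common divisor of the coordinates of $q_i$.

One calls $f$ \emph{convenient} if $\RR_+\Gamma=\RR_+^n$, and \emph{non-degenerate} if each $f_\gamma$ defines a smooth reduced hypersurface of $(\CC^*)^n$. Under both hypotheses, Matsui--Takeuchi \cite[Theorems 1.1 and 1.2]{MT} proved
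\begin{equation}\label{eq:MT}
J_n(\lambda)=\sharp\{q_i\mid\lambda^{d_i}=1\}\qquad(\lambda\neq1),
\end{equation}
together with lattice point formulas for $J_{n-1}(\lambda)$, $J_{n-1}(1)$ and $J_{n-2}(1)$. Stapledon \cite{Sta} found formulas for all sizes under the same hypotheses. Takeuchi--Tib\u ar \cite{TT} dropped convenience for $\lambda$ outside a finite set of atypical eigenvalues. For recent results on Laurent polynomials and on isolated singularities see Wang \cite{Wang} and Jung--Kim--Saito--Yoon \cite{JKSY}. All these formulas require non-degeneracy. Without it, there are the results of Garc\'ia L\'opez--N\'emethi \cite{GN} on leading forms with isolated singularities, those of Dimca \cite{Dimca} for $n=2$, and bounds and formulas in terms of a resolution of singularities \cite{MT2,DS2}.

Our statements involve two invariants. The first depends only on the face polynomials. For a face at infinity $\gamma$ of dimension $m$, the Milnor fiber of $f_\gamma$ is the $m$-dimensional affine variety
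\[
Z_\gamma=\{f_\gamma=1\}\subset\Spec\CC[\RR_+\gamma\cap\ZZ^n].
\]
Let $\deg$ be the linear function on the span of $\gamma$ which equals $1$ on $\gamma$. The automorphism $x^v\mapsto e^{2\pi i\deg v}x^v$ preserves $Z_\gamma$, and a subscript $\lambda$ denotes its eigenspaces. We set
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_0(\lambda)&=\sum_\gamma h^{m,m}(H^m(Z_\gamma))_\lambda,\\
\nu_e(\lambda)&=\sum_\gamma\left\{h^{m,m-e}(H^m(Z_\gamma))_\lambda+h^{m-e,m}(H^m(Z_\gamma))_\lambda\right\}\quad(e\geq1),
\end{aligned}
\end{equation}
where $\gamma$ runs over the interior faces and $m=\dim\gamma$. For $e=0,1$ the term of $\gamma$ is simply $\dim\Gr^W_{2m-e}H^m(Z_\gamma)_\lambda$. The vertices contribute to $\nu_0(\lambda)$ exactly the right-hand side of \eqref{eq:MT}.

The second invariant is the \emph{genus defect}
\begin{equation}
\delta(f)=l^*(\Gamma)-p_g(f^{-1}(R))\geq0 .
\end{equation}
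Here $l^*$ counts the lattice points in the relative interior of a polytope, and $p_g$ is the dimension of the space of holomorphic $(n-1)$-forms on a smooth compactification. By Khovanskii \cite{Kh}, $\delta(f)=0$ for non-degenerate $f$. But $\delta(f)=0$ puts no restriction at all on the $f_\gamma$: it holds for \emph{any} coefficients on the boundary of $\Gamma$, provided that those at the interior lattice points are general (Proposition \ref{prp:generic}).

\begin{theorem}\label{thm:1}
Let $f$ be any polynomial with $\dim\Gamma=n$, and let $\lambda$ be a root of unity of order $r\geq2$.
\begin{enumerate}
\item We have $|J_n(\lambda)-\nu_0(\lambda)|\leq\delta(f)$. In particular, if $\delta(f)=0$, then
\[
J_n(\lambda)=\sum_{\gamma\ \mathrm{interior}}\dim\Gr^W_{2\dim\gamma}H^{\dim\gamma}(Z_\gamma)_\lambda .
\]
\item $J_n(\lambda)$ is at least the number of $q_i$ such that $\lambda^{d_i}=1$ and $f_\gamma$ is an $r$-th power for no edge $\gamma$ containing $q_i$.
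\end{enumerate}
\end{theorem}

For tame polynomials the error has a sign. By \emph{tame} we mean cohomologically tame in the sense of Sabbah \cite{Sab}. This holds if the gradient map $\partial f\colon\CC^n\to\CC^n$ is proper over a neighborhood of $0$ (see \cite{Sab}), for example if $f$ is convenient and non-degenerate \cite{Br}. It is preserved by polynomial changes of coordinates.

\begin{theorem}\label{thm:2}
Let $f$ and $\lambda$ be as in Theorem \ref{thm:1}, and suppose that $f$ is tame.
\begin{enumerate}
\item $J_{n-e}(\lambda)\geq\nu_e(\lambda)$ for $0\leq e\leq n-1$. In particular $J_n(\lambda)\geq\sharp\{q_i\mid\lambda^{d_i}=1\}$.
\item $J_{n-1}(\lambda)-\nu_1(\lambda)$ is at most $2\delta(f)$ if $r=2$, and at most $\delta(f-z^r)$ if $r\geq3$. Here $z$ is a new variable.
\end{enumerate}
\end{theorem}

For the eigenvalue $1$ the largest possible size is $n-1$ \cite{DS1}, and the result reads as follows.

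\begin{theorem}\label{thm:3}
Suppose that $f$ is convenient and tame.
\begin{enumerate}
\item $J_{n-1-e}(1)\geq\nu_e(1)$ for $0\leq e\leq n-2$.
\item For every root of unity $\lambda\neq1$,
\[
\bigl(J_n(\lambda)-\nu_0(\lambda)\bigr)+\bigl(J_{n-1}(1)-\nu_0(1)\bigr)+\tfrac12\bigl(J_{n-2}(1)-\nu_1(1)\bigr)\leq\delta(f),
\]
where the third term is omitted if $n=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:4}
Suppose that $\Gamma$ contains twice each standard basis vector. Fix the $f_\gamma$ arbitrarily and let the remaining coefficients of $f$ vary. On a dense Zariski open set of these coefficients, $f$ is tame and
\begin{alignat*}{2}
J_n(\lambda)&=\nu_0(\lambda)\quad(\lambda\neq1),&\qquad J_{n-1}(-1)&=\nu_1(-1),\\
J_{n-1}(1)&=\nu_0(1),& J_{n-2}(1)&=\nu_1(1)\quad(n\geq3).
\end{alignat*}
These values are the minima over all tame polynomials with the given $\Gamma$ and $f_\gamma$.
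\end{corollary}

For convenient non-degenerate $f$ all the error bounds above are zero, and one recovers the four formulas of \cite{MT}. The examples in Section \ref{sec:5} show the limits of the results. The bounds in Theorems \ref{thm:1} (i) and \ref{thm:3} (ii) are attained with $\delta(f)>0$, and tameness cannot be dropped from Theorems \ref{thm:2} and \ref{thm:3}. For $J_{n-1}(\lambda)$ with $\lambda$ not real, and for the smaller sizes, we obtain only inequalities. In general these numbers are not determined by the $f_\gamma$, even if $f$ is tame and $\delta(f)=0$.

The proofs use logarithmic forms on a cyclic covering, a method which goes back to Esnault--Viehweg \cite{EV}. The spaces of forms that we need also occur in the irregular Hodge filtration of Yu \cite{Yu}. We introduce them in Section \ref{sec:2}. In Section \ref{sec:3} we relate them to Jordan blocks, following Dimca--Saito \cite{DS1}. Section \ref{sec:4} contains the two main steps. Forms on the $Z_\gamma$ are lifted by a vanishing theorem, and the remaining forms of top weight are bounded by multiplying them with a form for the conjugate eigenvalue. In Section \ref{sec:5} we deduce the theorems and give examples.

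\section{Preliminaries on logarithmic forms}\label{sec:2}

A \emph{divisor over} a variety is a prime divisor $E$ on a smooth birational model, identified with its valuation. For a rational form $\omega$ of top degree we put $\ell_E(\omega)=1+\ord_E\omega$. We also allow multivalued forms, that is, roots of rational pluricanonical forms. Under a finite covering, $\ell_E$ is multiplied by the ramification index. We call $\omega$ \emph{logarithmic} if $\ell_E(\omega)\geq0$ for all $E$. Suppose that the poles of $\omega$ on a smooth variety lie in a simple normal crossing divisor. If $\ell_E(\omega)\geq0$ (resp.\ $>0$) for the components of this divisor, then the same holds for every $E$ with center on the variety (see \cite[Section 2.3]{KM}).

Let $S$ be a smooth variety of pure dimension $d$, and $\cL(S)$ the space of logarithmic $d$-forms which are regular on $S$. By Deligne's theory (see \cite[Chapters 3 and 4]{PS}),
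\[
\cL(S)=F^dH^d(S;\CC)=\bigoplus_{k=0}^d\cL^k(S),
\]
where $\cL^k(S)$ is the piece $I^{d,k}$ of Deligne's splitting. Its dimension is $h^{d,k}(H^d(S))$. We call $k$ the \emph{level}, and ``graded'' will refer to the level.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item Pull-back by a generically finite dominant morphism is injective and preserves the level.
\item $\cL^0(S)$ is the space of holomorphic $d$-forms on a smooth compactification. A logarithmic form whose polar divisor on a smooth compactification is smooth lies in $\cL^0\oplus\cL^1$.
\item For a divisor $E$ over $S$, the residue $\Res_E$ lowers the level by one, and $\Res_E\omega=0$ if and only if $\ell_E(\omega)>0$. The map $\omega\mapsto\omega\wedge dy/y$ to $\cL(S\times\CC^*)$ raises the level by one.
\item Let a finite cyclic group act on $S$, and let $\chi$ be a character of it. Then $\Res_E$ vanishes on $\cL^d(S)_\chi$ if and only if it vanishes on $\cL^d(S)_{\overline\chi}$.
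\end{enumerate}
\end{lemma}

\begin{proof}
The residue is induced by a morphism of rational mixed Hodge structures $H^d(S)\to H^{d-1}(E^\circ)(-1)$, where $E^\circ$ is open and dense in $E$. So (i) and (iii) follow from the functoriality of the splitting, and (ii) follows from the definition of the weight filtration. On level $d$, the residue is identified with $\Gr^W_{2d}$ of the above morphism. This map commutes with complex conjugation, which gives (iv).
\end{proof}

Let $T=(\CC^*)^n$ and $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. For a divisor $E$ over $T$ put
\[
A(E)=\ell_E(\Omega),\qquad w_E(v)=\ord_E(x^v),\qquad a_E=\max\{0,-\ord_Ef\}.
\]
We extend $w_E$ linearly to $\RR^n$. Recall that $A(E)\geq0$, with equality exactly when $E$ is toric, and that toric divisors correspond bijectively to primitive vectors $w_E$.

By a \emph{model} we mean a smooth projective variety $X\supset T$ such that $D=X\setminus T$ is a simple normal crossing divisor and $f$ extends to a morphism $X\to\PP^1$. We denote by $P=\sum a_EE$ the polar divisor of $f$, and by $X_c$ the fiber over $c$. We fix a general $c\in\CC$. In particular $D+X_c$ has simple normal crossings, and $f$ is a locally trivial fibration near $c$, both on $X$ and on $\CC^n$.

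\begin{definition}
For a rational number $0<\alpha\leq1$ and a Laurent polynomial $\phi$, put
\[
\ell^\alpha_E(\phi)=A(E)+\ord_E\phi+\alpha a_E .
\]
We define
\[
L_\alpha=\{\phi\mid\ell_E^\alpha(\phi)\geq0\text{ for all }E\},\qquad
\Adj=\{\phi\mid\ell_E^1(\phi)>0\text{ for all }E\}.
\]
Let $V_\alpha$ (resp.\ $K_\alpha$) be the subspace of those $\phi\in L_\alpha$ which are supported in $\Int(\RR_+\Gamma)$ (resp.\ in $\Int(\alpha\Gamma)$). Let $I$ be the space of all polynomials supported in $\Int\Gamma$.
\end{definition}

If $h$ is a local equation of $P$ at the center of $E$, then $\ell^\alpha_E(\phi)=\ell_E(h^\alpha\phi\Omega)$. So it suffices to test the inequalities on the components of $D$ in any one model. For toric $E$ we have
\begin{equation}\label{eq:toric}
\ell_E^\alpha(\phi)=\min_{\supp\phi}w_E-\alpha\min_\Gamma w_E .
\end{equation}
Hence the elements of $L_\alpha$ are supported in $\alpha\Gamma$, and $\Adj\subset K_1\subset I$.

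Write $\alpha=j/r$, and let $Y=\{(x,z)\in T\times\CC^*\mid z^r=f(x)-c\}$. The group $\mu_r$ acts on $z$. Let $\chi_\alpha$ be the character by which it acts on $z^{-j}$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item The map $\phi\mapsto\omega_\phi=\phi\,\Omega/z^j$ identifies $L_\alpha$ with $\cL(Y)_{\chi_\alpha}$. For the resulting grading $L_\alpha=\bigoplus L_\alpha^k$, the subspaces $V_\alpha$ and $K_\alpha$ are graded.
\item $\dim(I/\Adj)=\delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The regular $\chi_\alpha$-eigenforms on $Y$ are the forms $\phi(f-c)^{-\alpha}\Omega$ with $\phi$ regular on $T\setminus X_c$. Since $0<\alpha\leq1$, such a form is logarithmic along $X_c$ exactly when $\phi$ has no pole there. For a component $E$ of $D$ we have $\ell_E(\omega_\phi)=\ell_E^\alpha(\phi)$. This proves the first claim. By \eqref{eq:toric}, $V_\alpha$ and $K_\alpha$ are intersections of kernels of residue maps, so they are graded.

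(ii) Multiplication by $\Omega$ identifies $\Adj$ with $H^0(X,K_X+P)\simeq H^0(X,K_X+X_c)$. As $X$ is rational and $n\geq2$, we have $H^0(K_X)=H^1(K_X)=0$. So this space is isomorphic to $H^0(X_c,K_{X_c})$.
\end{proof}

By Lemma \ref{lem:level} (i), the grading does not depend on the denominator $r$.

\begin{proposition}\label{prp:generic}
Let $g$ be any polynomial with $\Gamma_\infty(g)=\Gamma$, and let $S\subset\Gamma\cap\ZZ^n$ contain $\Int\Gamma\cap\ZZ^n$. For $b$ in a dense Zariski open subset of $\CC^S$, the polynomial $f_b=g+\sum_{u\in S}b_ux^u$ satisfies $\Gamma_\infty(f_b)=\Gamma$ and $\delta(f_b)=0$. If $S$ contains the standard basis vectors, the general $f_b$ is also tame.
\end{proposition}

\begin{proof}
The claim on $\Gamma_\infty(f_b)$ is clear. Take a smooth projective compactification $X$ of $T$ on which the functions $1$, $g$ and $x^u$ $(u\in S)$ generate an invertible sheaf $\mathcal O(P')$. By Bertini's theorem, for general $b$ and $c$ the section $f_b-c$ cuts out a smooth divisor birational to $f_b^{-1}(c)$. Let $u\in\Int\Gamma\cap\ZZ^n$. For each prime divisor $E\subset X$ we have $w_E(u)+\ord_EP'\geq0$. This inequality is strict if $E$ is toric, because then $\ord_EP'=-\min_\Gamma w_E$. If $E$ is not toric, then $A(E)\geq1$. Hence $x^u\Omega\in H^0(K_X+P')$. Since $H^0(K_X)=0$, adjunction gives $p_g\geq l^*(\Gamma)$, and so $\delta(f_b)=0$.

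For the last claim, consider $\{(x,b)\mid\partial f_b(x)=0\}$. Solving for the linear coefficients shows that it is an affine space of dimension $\sharp S$. Its boundary in $\PP^n\times\CC^S$ has smaller dimension, so it is proper over a dense open subset of $\CC^S$. Take $b$ in this subset and vary only the linear coefficients. We see that $\partial f_b$ is proper over a neighborhood of $0$.
\end{proof}

\section{Nilpotent part of monodromies at infinity}\label{sec:3}

In this section we express numbers of Jordan blocks by the spaces of Section \ref{sec:2}. We use mixed Hodge modules \cite{Sai}. For $U=\CC^n$ or $U=X\setminus P$, let $\cM_U=H^0f_*(\QQ^H_U[n])$. This is a mixed Hodge module on $\CC$ of weights $\geq n$, and it is pure of weight $n$ for $U=X\setminus P$. We need the following result; compare also Sabbah's appendix to \cite{MT}.

\begin{theorem}[Dimca--Saito {\cite[Theorem 0.3 and (2.6.1)]{DS1}}]\label{thm:DS}
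If $f$ is tame, then $\Gr^W_i\cM_{\CC^n}$ is constant for $i\neq n$, and
\[
J_k(1)=\dim\Gr^W_{n-1+k}H^{n-1}(f^{-1}(c))\qquad(k\geq1).
\]
\end{theorem}

Let $\alpha=j/r<1$, $\lambda=e^{2\pi i\alpha}$ and $\chi=\chi_\alpha$. The variety $\widetilde U=\{(x,z)\in U\times\CC\mid z^r=f(x)-c\}$ is smooth and contains $Y$. Since $z^{-j}d(z^r)$ is regular, we have
\begin{equation}\label{eq:LU}
\cL(\widetilde U)_\chi=\{\phi\in L_\alpha\mid\phi\,\Omega\text{ is regular on }U\}.
\end{equation}
For $U=\CC^n$ this space contains $V_\alpha$. For $U=X\setminus P$ it equals
\[
B_\alpha:=L_\alpha\cap\Adj,
\]
because $\ell^1_E(\phi)>\ell^\alpha_E(\phi)$ for the components $E$ of $P$. Thus $B_\alpha$ is a graded subspace of $V_\alpha$. Since $\alpha<1$, we have $V_\alpha\subset I$, and Lemma \ref{lem:L} (ii) gives
\begin{equation}\label{eq:VB}
\dim(V_\alpha/B_\alpha)\leq\delta(f).
\end{equation}

Let $\rho(z)=c+z^r$. For a mixed Hodge module $\cM$ on $\CC$ which is smooth at $c$, put $\HH(\cM)=H^0(\CC,\rho^*\cM)_\chi$.

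\begin{lemma}\label{lem:H}
\begin{enumerate}
\item The functor $\HH$ is exact and vanishes on constant modules. Moreover $\HH(\cM_U)=H^n(\widetilde U)_\chi$.
\item If $\cM$ is pure of weight $n$ and $k\geq1$, then $\dim\Gr^W_{n+k}\HH(\cM)$ is the number of Jordan blocks of size $k$ with eigenvalue $\lambda$ in the monodromy of $\cM$ at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cohomology of $\rho^*\cM$ on the affine line lies in degrees $-1$ and $0$. The sheaf $\mathcal H^{-1}$ of a perverse sheaf has no non-zero section with finite support. So $H^{-1}(\CC,\rho^*\cM)$ injects into the stalk at $z=0$, on which $\mu_r$ acts trivially. Hence only $H^0$ has a $\chi$-part. This gives exactness. Together with base change and the Leray spectral sequence, it also gives the formula for $\HH(\cM_U)$. A constant module has cohomology only in degree $-1$.

(ii) Let $\Psi$ be the unipotent nearby cycles of $\rho^*\cM$ at $z=\infty$, and $N$ the logarithm of their monodromy. By \cite[Lemma 1.5]{DS1}, the natural map
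\[
H^0(\CC,\rho^*\cM)\longrightarrow\operatorname{Coker}(N\colon\Psi\to\Psi(-1))
\]
has a kernel which is pure of weight $n$. Its cokernel is dual to $H^{-1}(\CC,\rho^*\cM)$ up to a twist, and so has no $\chi$-part. The weight filtration on $\Psi$ is the monodromy filtration centered at $n-1$. So each block of size $k$ contributes one dimension of weight $n+k$ to $\operatorname{Coker}N$. Finally $\Psi_\chi$ is the generalized eigenspace of the monodromy of $\cM$ for $\lambda$ or for $\overline\lambda$, and these have the same block sizes.
\end{proof}

\begin{proposition}\label{prp:J}
Let $0<\alpha<1$ and $\lambda=e^{2\pi i\alpha}$.
\begin{enumerate}
\item For any $f$ we have $J_n(\lambda)=\dim B_\alpha^n$.
\item If $f$ is tame, then $B_\alpha=V_\alpha$. Moreover $J_k(\lambda)\geq\dim V^k_\alpha+\dim V^k_{1-\alpha}$ for $1\leq k\leq n-1$, with equality for $k=n-1$.
\item If $f$ is convenient and tame, then $J_{n-1}(1)=\dim V_1^n$. Moreover $J_{k-1}(1)\geq2\dim V_1^k$ for $2\leq k\leq n-1$, with equality for $k=n-1$.
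\end{enumerate}
\end{proposition}

\begin{proof}
Choose a model $X$ which contains $\CC^n$.

(i) By Lemma \ref{lem:H} for $U=X\setminus P$, $\dim B^n_\alpha$ is the number of blocks of size $n$ for $\lambda$ on $H^{n-1}(X_R)$. Consider the restriction $H^{n-1}(X_R)\to H^{n-1}(f^{-1}(R))$ as a morphism of limit mixed Hodge structures \cite{SZ}, with weight filtration $M$. On both sides the weights lie in $[0,2n-2]$, so $N^{n-1}$ has its image in $M_0$. The kernel and the cokernel are successive extensions of subquotients of cohomology groups of smooth projective families, twisted by $(-i)$ with $i\geq1$. They therefore have weights $\geq2$, and the restriction is an isomorphism on $M_0$. For $X_R$ the image of $N^{n-1}$ is all of $M_0$, so the same is true for $f^{-1}(R)$. On both sides, then, the number of blocks of size $n$ is $\dim(M_0)_\lambda$.

(ii) Put $\cM=\cM_{\CC^n}$. The cokernel of $\cM_{X\setminus P}\to\cM$ has weights $>n$, so the image is $W_n\cM$. By Theorem \ref{thm:DS}, $\cM/W_n\cM$ is a successive extension of constant modules. It is killed by $\HH$ and does not contribute to the eigenvalue $\lambda$. Hence $\HH(\cM_{X\setminus P})\to\HH(\cM)$ is surjective. By strictness it is surjective on $F^n$, and \eqref{eq:LU} shows that $\cL(\widetilde{\CC^n})_\chi=V_\alpha=B_\alpha$. Lemma \ref{lem:H} (ii) for $W_n\cM$ gives
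\[
J_k(\lambda)=\dim\Gr^W_{n+k}H^n(\widetilde{\CC^n})_\chi .
\]
The parts of type $(n,k)$ and $(k,n)$ have dimensions $\dim V^k_\alpha$ and $\dim V^k_{1-\alpha}$, since $\overline{\chi_\alpha}=\chi_{1-\alpha}$. For $k=n-1$ there are no other types.

(iii) For convenient $f$ we have $V_1=\cL(\CC^n\setminus f^{-1}(c))$. The residue identifies $H^n(\CC^n\setminus f^{-1}(c))$ with $H^{n-1}(f^{-1}(c))(-1)$. So for $k\geq2$ Theorem \ref{thm:DS} gives $J_{k-1}(1)=\dim\Gr^W_{n+k}H^n(\CC^n\setminus f^{-1}(c))$. We conclude as in (ii).
\end{proof}

\section{Milnor fibers of face polynomials}\label{sec:4}

We now decompose $V_\alpha$ according to the faces of $\Gamma$. Let $0<\alpha=j/r\leq1$ and $\lambda=e^{2\pi i\alpha}$.

Let $\gamma$ be a face at infinity of dimension $m$, and $M_\gamma$ the lattice of integral points in its linear span. The lattice distance $d_\gamma$ is defined by $\deg(M_\gamma)=d_\gamma^{-1}\ZZ$. Put $T_\gamma=\Spec\CC[M_\gamma]$ and $O_\gamma=\Spec\CC[M_\gamma\cap\ker\deg]$, and let $\Omega_\gamma$ be an invariant $m$-form on $O_\gamma$. Then $Z^*_\gamma=Z_\gamma\cap T_\gamma$ is an unramified cyclic covering of $O_\gamma\setminus\{f_\gamma=0\}$ of degree $d_\gamma$. For $\psi$ homogeneous of degree $\alpha$, the multivalued form
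\[
\eta_\psi=\psi f_\gamma^{-\alpha}\,\Omega_\gamma
\]
on $O_\gamma$ lifts to the form $\psi\,\Omega_\gamma$ on $Z_\gamma^*$. Let $\Lambda_{\gamma,\alpha}$ be the space of polynomials $\psi$ supported in $\relint(\alpha\gamma)$ for which $\eta_\psi$ is logarithmic.

\begin{lemma}\label{lem:face}
$\Lambda_{\gamma,\alpha}$ is a graded subspace of $\cL(Z_\gamma^*)$, and $\dim\Lambda^k_{\gamma,\alpha}=h^{m,k}(H^m(Z_\gamma))_\lambda$.
\end{lemma}

\begin{proof}
The regular $\lambda$-eigenforms on $Z_\gamma^*$ are the $\eta_\psi$ with $\psi\in\CC[M_\gamma][1/f_\gamma]$ homogeneous of degree $\alpha$. Suppose that $\eta_\psi$ is logarithmic. Since $\alpha>0$, $\psi$ has no pole along $\{f_\gamma=0\}$. The toric divisors over $O_\gamma$ then show that $\supp\psi\subset\alpha\gamma$.

Take a toric resolution $U'$ of $\Spec\CC[\RR_+\gamma\cap\ZZ^n]$, and put $Z'=\{f_\gamma=1\}\subset U'$. By homogeneity, $Z'\times\CC^*$ is an unramified covering of $\{f_\gamma\neq0\}\subset U'$. So $Z'$ is smooth and $Z^*_\gamma$ is dense in it. Moreover $\eta_\psi$ is regular on $Z'$ if and only if $\psi$ vanishes on each toric divisor of $U'$ which meets $\{f_\gamma\neq0\}$. For $m\geq1$ these include the divisors given by the facets of $\gamma$. Hence the condition means that $\supp\psi\subset\relint(\alpha\gamma)$, and $\Lambda_{\gamma,\alpha}=\cL(Z')_\lambda$.

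The proper map $Z'\to Z_\gamma$ is an isomorphism outside subvarieties of dimension $<m$. The cohomology of these has $F^m=0$. So $H^m(Z')$ and $H^m(Z_\gamma)$ have the same equivariant Hodge numbers $h^{m,k}$.
\end{proof}

For $\phi\in L_\alpha$, let $\phi_\gamma$ be the sum of its terms lying on $\alpha\gamma$. Choose a primitive vector $w_0$ whose minimum on $\Gamma$ is attained exactly on $\gamma$, and let $E_0$ be the corresponding toric divisor. Its open orbit is $O_\gamma\times(\CC^*)^{n-1-m}$. Up to a non-zero constant, the residue of $\omega_\phi$ along a divisor of the covering above $E_0$ is the pull-back of
\begin{equation}\label{eq:res}
\eta_{\phi_\gamma}\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_{n-1-m}}{y_{n-1-m}} .
\end{equation}
By Lemma \ref{lem:level}, $\eta_{\phi_\gamma}$ is logarithmic and \emph{the map $\phi\mapsto\phi_\gamma$ lowers the level by $n-m$}. The next result says that every element of $\Lambda_{\gamma,\alpha}$ arises in this way, whatever the singularities of the adjacent face polynomials.

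\begin{proposition}\label{prp:lift}
Let $\gamma$ be an interior face and $\psi\in\Lambda_{\gamma,\alpha}$. Then there is $\phi\in V_\alpha$ with $\phi_\gamma=\psi$ which has no term on $\alpha\tau$, for any facet $\tau$ of $\Gamma$ not containing $\gamma$.
\end{proposition}

\begin{proof}
We may assume that $\psi\neq0$. Fix $v\in\supp\psi$.

\medskip\noindent\emph{Step 1: a nef and big divisor.}
Take a rational point $p\in\relint\gamma$. Let $Q$ be an $n$-dimensional rational polytope having a facet with inner normal $w_0$ which contains $p$ in its relative interior. Then
\begin{equation}\label{eq:Q1}
\min_Qw<w(p)\quad\text{for every primitive }w\neq w_0 .
\end{equation}
Shrinking $Q$ towards $p$, we may also assume that
\begin{equation}\label{eq:Q2}
\min_Qw>\min_\Gamma w\quad\text{if $w$ is the inner normal of a facet }\tau\not\supset\gamma .
\end{equation}
Choose a model $X$ which dominates the toric varieties of $\Gamma$ and $Q$. It contains $E_0$ and the divisors of the facets of $\Gamma$. Put
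\[
H_\Gamma=-\sum_E(\min_\Gamma w_E)E,\qquad H_Q=-\sum_E(\min_Qw_E)E,
\]
where $E$ runs over the components of $D$. These are pull-backs of ample $\QQ$-divisors by birational morphisms, so they are nef and big. Locally on $X$ we have $H_\Gamma=-\dv(x^u)$ for a vertex $u$ of $\Gamma$. The divisor $G=H_\Gamma-P$ is effective and has no toric component. Set
\[
\sum_E\theta_EE=\varepsilon\{G+\varepsilon'(H_Q-H_\Gamma)\}
\]
with rational numbers $0<\varepsilon'<1$ and $0<\varepsilon<\alpha$. We take $\varepsilon'$ so small that $\theta_E>0$ for all components of $G$, and then $\varepsilon$ so small that $|\theta_E|<1/r$ for all $E$. For toric $E$,
\begin{equation}\label{eq:theta}
\theta_E=\varepsilon\varepsilon'\bigl(\min_\Gamma w_E-\min_Qw_E\bigr).
\end{equation}
In particular $\theta_{E_0}=0$. As $P$ is nef, the $\QQ$-divisor
\[
\Delta=\alpha P+\sum_E\theta_EE=(\alpha-\varepsilon)P+\varepsilon(1-\varepsilon')H_\Gamma+\varepsilon\varepsilon'H_Q
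\]
is nef and big. It is supported on $D$, and its coefficient along $E_0$ is the integer $\alpha a_{E_0}=-w_0(v)$. The Kawamata--Viehweg theorem (see \cite{EV,KM}) gives $H^1(X,K_X+\lceil\Delta\rceil)=0$. Hence, for $\mathcal N=\mathcal O(K_X+E_0+\lceil\Delta\rceil)$, the restriction
\begin{equation}\label{eq:surj}
H^0(X,\mathcal N)\longrightarrow H^0(E_0,\mathcal N|_{E_0})
\end{equation}
is surjective.

\medskip\noindent\emph{Step 2: a section on $E_0$.}
The rational section $\psi\Omega$ of $\mathcal N$ has order zero along $E_0$. We claim that its restriction $s$ to $E_0$ is regular. A pole of $s$ could only lie on a component $C$ of $E_0\cap E$, where $E$ is another component of $D$. Write $\psi=x^v\psi_0$, and put
\[
\ell=A(E)+w_E(v)+\ord_C(\psi_0|_{E_0})+\alpha a_E\in\tfrac1r\ZZ .
\]
Since $\dv(x^v\Omega)$ is supported on $D$, we have $\ord_Cs=\lceil\ell+\theta_E\rceil-1$. So we must show that $\ell+\theta_E>0$.

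Near $E_0$ we have $\dv f=-P$. Therefore $\ell$ is the value of $\ell_C$ on $\Res_{E_0}(\psi f^{-\alpha}\Omega)$. This residue is the form \eqref{eq:res} with $\psi$ in place of $\phi_\gamma$, and it is logarithmic by assumption. Thus $\ell\geq0$, and we are done if $\ell>0$ or if $E$ is a component of $G$.

Suppose that $\ell=0$ and that $E$ is not a component of $G$. Near the generic point of $C$ we then have $P=H_\Gamma=-\dv(x^u)$, where both $w_0$ and $w_E$ take their minimum on $\Gamma$ at the vertex $u$. So $a_E=-\min_\Gamma w_E$. For each $v'\in\supp\psi$, the monomial $x^{v'-v}$ restricts to a function on $E_0$ of order $w_E(v'-v)$ along $C$. Hence
\[
0=\ell\geq A(E)+\Bigl(\min_{\supp\psi}w_E-\alpha\min_\Gamma w_E\Bigr).
\]
Both terms on the right are non-negative, so both vanish. Thus $E$ is toric, and $w_E$ takes its minimum on $\Gamma$ at a point of $\relint\gamma$. It then takes this minimum on all of $\gamma$, in particular at $p$. Now \eqref{eq:Q1} and \eqref{eq:theta} give $\theta_E>0$. This proves the claim.

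\medskip\noindent\emph{Step 3: the lift.}
By \eqref{eq:surj}, $s$ lifts to a section $\phi\Omega$ of $\mathcal N$, where $\phi$ is a Laurent polynomial. This means that $\ell^\alpha_{E_0}(\phi)\geq0$ and that $\ell_E^\alpha(\phi)+\theta_E>0$ for $E\neq E_0$. Since $|\theta_E|<1/r$, we get $\phi\in L_\alpha$. For the divisor $E$ of a facet $\tau\not\supset\gamma$ we have $\theta_E<0$ by \eqref{eq:Q2}. So $\ell_E^\alpha(\phi)>0$, and $\phi$ has no term on $\alpha\tau$. As $\gamma$ is interior, this applies to all facets through $0$, whence $\phi\in V_\alpha$. Finally $\phi\Omega$ and $\psi\Omega$ have the same restriction to $E_0$, so $\phi_\gamma=\psi$.
\end{proof}

\begin{theorem}\label{thm:dec}
Put $\kappa_\alpha^k=\dim K_\alpha^k$. For any $f$ and $0\leq e\leq n$,
\[
\dim V_\alpha^{n-e}=\kappa_\alpha^{n-e}+\sum_{\gamma\ \mathrm{interior}}h^{m,m-e}(H^m(Z_\gamma))_\lambda\qquad(m=\dim\gamma).
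\]
\end{theorem}

\begin{proof}
Order the interior faces $\gamma_1,\dots,\gamma_t$ by non-decreasing dimension. Let $V(i)$ be the graded subspace of those $\phi\in V_\alpha$ with $\phi_{\gamma_1}=\dots=\phi_{\gamma_i}=0$. Then $V(0)=V_\alpha$ and $V(t)=K_\alpha$. A proper face of $\gamma_i$ either precedes $\gamma_i$ or lies in the boundary of $\RR_+\Gamma$. So $\phi\mapsto\phi_{\gamma_i}$ maps $V(i-1)$ to $\Lambda_{\gamma_i,\alpha}$, with kernel $V(i)$.

Each face preceding $\gamma_i$ lies in some facet which does not contain $\gamma_i$. Hence the lifts given by Proposition \ref{prp:lift} belong to $V(i-1)$, and the map is surjective. Since it lowers the level by $n-\dim\gamma_i$, it is surjective on each level. We conclude by Lemma \ref{lem:face}.
\end{proof}

It remains to bound the part $K_\alpha$, which the faces do not see.

\begin{proposition}\label{prp:K}
For any $f$ the following hold.
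\begin{enumerate}
\item $\kappa_\alpha^n+\sum_{k\geq2}\kappa_1^k\leq\delta(f)$ for $0<\alpha<1$.
\item $\sum_{k\geq1}\kappa^k_{1/2}\leq\delta(f)$.
\item $\sum_{j=1}^{r-1}\sum_{k\geq1}\kappa^k_{j/r}\leq\delta(f-z^r)$ for $r\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a model. Let $\mathcal E$ be the set of components $E$ of $D$ such that $\ell_E^\alpha(\phi)=0$ for some $\phi\in K_\alpha^n$. By \eqref{eq:toric}, none of them is toric. We apply Lemma \ref{lem:level} (iv) to $Y$ and to a divisor above $E\in\mathcal E$. It shows that $\ell_E^{1-\alpha}$ vanishes outside a proper linear subspace of $L^n_{1-\alpha}$. Hence a general $\phi'\in L_{1-\alpha}^n$ satisfies $\ell_E^{1-\alpha}(\phi')=0$ for all $E\in\mathcal E$.

Let $0\neq\phi\in K_\alpha^n$. The product $\phi\phi'$ is supported in $\Int(\alpha\Gamma)+(1-\alpha)\Gamma\subset\Int\Gamma$, so it lies in $I$. Since $\phi\notin L_\alpha^0$, the form $\omega_\phi$ is not holomorphic on a compactification of $Y$. Along $X_c$ it has $\ell\geq1-\alpha>0$. So $\ell_E^\alpha(\phi)=0$ for some component $E$ of $D$, which then belongs to $\mathcal E$. For this $E$,
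\[
\ell^1_E(\phi\phi')=\ell_E^\alpha(\phi)+\ell_E^{1-\alpha}(\phi')-A(E)=-A(E)<0 .
\]
Thus multiplication by $\phi'$ embeds $K_\alpha^n$ in $I/K_1$.

On the other hand, for $\phi\in\Adj$ the form $\phi\Omega/(f-c)$ has poles only on the smooth divisor $X_c$. So $\Adj\subset K_1^0\oplus K_1^1$, and $\sum_{k\geq2}\kappa_1^k\leq\dim(K_1/\Adj)$. Adding the two estimates and using Lemma \ref{lem:L} (ii), we obtain (i).

(ii) For $\alpha=1/2$ no conjugation is needed. We repeat the argument with $\bigoplus_{k\geq1}K_{1/2}^k$ in place of $K^n_\alpha$, taking for $\phi'$ a general element of this same space.

(iii) The variety $Y$ is birational to a general fiber of $f-z^r$. Its holomorphic $n$-forms are given by $\bigoplus_{j=1}^rL^0_{j/r}$. Here $L_1^0=0$, and $L^0_{j/r}=K^0_{j/r}$ by \eqref{eq:toric}. The polytope $\Gamma_\infty(f-z^r)$ is a pyramid over $\Gamma$, whose number of interior lattice points is $\sum_{j=1}^{r-1}l^*(\frac jr\Gamma)\geq\sum_{j=1}^{r-1}\dim K_{j/r}$. Subtracting gives (iii).
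\end{proof}

\section{Descriptions of monodromies at infinity by faces}\label{sec:5}

We now prove the results of Section \ref{sec:1}. For a root of unity $\lambda$ of order $r\geq2$, write $\lambda=e^{2\pi i\alpha}$ with $0<\alpha=j/r<1$. Complex conjugation on $H^m(Z_\gamma)$ gives $h^{m-e,m}_\lambda=h^{m,m-e}_{\overline\lambda}$. So Theorem \ref{thm:dec} yields, for $e\geq1$,
\begin{align}
\dim V^n_\alpha&=\nu_0(\lambda)+\kappa^n_\alpha,&
\dim V_\alpha^{n-e}+\dim V_{1-\alpha}^{n-e}&=\nu_e(\lambda)+\kappa_\alpha^{n-e}+\kappa_{1-\alpha}^{n-e},\label{eq:a}\\
\dim V_1^n&=\nu_0(1)+\kappa_1^n,&
2\dim V_1^{n-e}&=\nu_e(1)+2\kappa_1^{n-e}.\label{eq:b}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) By Proposition \ref{prp:J} (i) and \eqref{eq:a},
\[
J_n(\lambda)-\nu_0(\lambda)=\kappa_\alpha^n-\dim(V_\alpha^n/B_\alpha^n).
\]
Both terms on the right lie in $[0,\delta(f)]$, by Proposition \ref{prp:K} (i) and \eqref{eq:VB}.

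(ii) We use a dual complex, as in \cite{DS2}. Take a smooth projective fan $\Sigma$ refining the normal fan of $\Gamma$. Let $X\to X_\Sigma$ be a model which is an isomorphism over the locus where $f$ is a morphism to $\PP^1$. Let $\pi\colon\overline Y\to X$ be the normalization of $X$ in the function field of $Y$. Then $\overline Y$ and the preimages of the intersections of components of $P$ have only quotient singularities, so their cohomology is pure \cite{Ste}. Let $\mathcal K$ be the complex with one $k$-simplex for each connected component of the preimage of an intersection of $k+1$ components of $P$. Poincar\'e duality and the Mayer--Vietoris spectral sequence give
\[
\Gr^W_{2n}H^n(\overline Y\setminus\pi^{-1}P;\CC)\simeq H_{n-1}(\mathcal K;\CC).
\]
Hence $J_n(\lambda)=\dim B^n_\alpha$ is the dimension of the space of $(n-1)$-cycles of $\mathcal K$ on which $\mu_r$ acts by the faithful character $\chi_\alpha$.

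Let $q$ be a vertex as in the statement, and $\sigma$ its normal cone. Since $q$ is interior, all rays of $\Sigma$ in $\sigma$ give components of $P$. Consider the fixed points given by the maximal cones in $\sigma$, and the invariant curves given by the walls between these cones. Near them $(f-c)/x^q$ is a unit, and on them it has the constant value $a_q$. As $q/r\in\ZZ^n$, the covering splits over them into $r$ sheets, distinguished by the value of $z/x^{q/r}$. On each sheet we form the sum of the corresponding $(n-1)$-simplices, oriented by the orientation of $\RR^n$. The group $\mu_r$ permutes these $r$ chains simply transitively. So a non-zero combination $\xi_q$ of them is a $\chi_\alpha$-eigenvector.

The boundary of $\xi_q$ lies over the walls contained in $\partial\sigma$. Such a wall corresponds to an edge $\gamma\ni q$, and over the generic point of its curve the covering is $(z/x^{q/r})^r=f_\gamma/x^q$. By hypothesis this has fewer than $r$ components. They are permuted transitively, so their span does not contain the faithful character $\chi_\alpha$. Therefore $\xi_q$ is a cycle. The cycles $\xi_q$ for different $q$ have no $(n-1)$-simplex in common, so they are linearly independent.
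\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3}]
Part (i) of both theorems follows from Proposition \ref{prp:J}, \eqref{eq:a} and \eqref{eq:b}. The same formulas give
\[
J_n(\lambda)-\nu_0(\lambda)=\kappa^n_\alpha,\qquad J_{n-1}(\lambda)-\nu_1(\lambda)=\kappa_\alpha^{n-1}+\kappa_{1-\alpha}^{n-1},
\]
and, if $f$ is also convenient,
\[
J_{n-1}(1)-\nu_0(1)=\kappa_1^n,\qquad J_{n-2}(1)-\nu_1(1)=2\kappa_1^{n-1}\quad(n\geq3).
\]
Now Theorem \ref{thm:2} (ii) follows from Proposition \ref{prp:K} (ii) and (iii), and Theorem \ref{thm:3} (ii) follows from Proposition \ref{prp:K} (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:4}]
Let $S$ be the set of lattice points of $\Gamma$ which lie on no face at infinity. By hypothesis it contains the standard basis vectors. Apply Proposition \ref{prp:generic} and Theorems \ref{thm:2} and \ref{thm:3}.
\end{proof}

Next we make some terms of \eqref{eq:nu} explicit.

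\begin{proposition}\label{prp:explicit}
Let $\lambda$ be a root of unity of order $r\geq1$.
\begin{enumerate}
\item An interior face $\gamma$ contributes to $\nu_0(\lambda)$ only if $\lambda^{d_\gamma}=1$. In that case a vertex contributes $1$. An edge contributes the number of roots of $f_\gamma$ in $O_\gamma\simeq\CC^*$ whose multiplicity is divisible by $r$, diminished by $1$ if $f_\gamma$ is an $r$-th power.
\item Let $f$ be non-degenerate and $\lambda=e^{2\pi i\alpha}$ with $0<\alpha<1$. Then, summing over interior faces,
\begin{align*}
\nu_0(\lambda)&=\sharp\{q_i\mid\lambda^{d_i}=1\},&
\nu_1(\lambda)&=\sum_{\dim\gamma=1}\{l^*(\alpha\gamma)+l^*((1-\alpha)\gamma)\},\\
\nu_0(1)&=\sum_{\dim\gamma\leq1}l^*(\gamma),&
\nu_1(1)&=2\sum_{\dim\gamma=2}l^*(\gamma).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The automorphism of $Z_\gamma$ has order $d_\gamma$. For a vertex, $Z_\gamma$ consists of $d_\gamma$ points permuted cyclically. For an edge it is a smooth affine curve, and $\Gr_2^WH^1$ is the kernel of the surjection from the span of its punctures to the span of its components. Over a root of multiplicity $k$ there is one orbit of $\gcd(k,d_\gamma)$ punctures. The components form one orbit, whose length is the largest $s$ such that $f_\gamma$ is an $s$-th power.

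(ii) On a suitable toric compactification of $O_\gamma$, the zero divisor of $f_\gamma$ is smooth and transversal to the boundary. So every $\psi$ supported in $\relint(\alpha\gamma)$ lies in $\Lambda_{\gamma,\alpha}$, and the same holds for $\alpha=1$. By Lemma \ref{lem:level} (ii), its level is $0$ if $\alpha<1$ or $m=0$. If $\alpha=1$ and $m\geq1$, its level is $1$, because a toric variety has no holomorphic $m$-forms. Now use Lemma \ref{lem:face}.
\end{proof}

If $f$ is non-degenerate, so is $f-z^r$, and hence $\delta(f)=\delta(f-z^r)=0$. Thus our theorems contain \cite[Theorems 1.1 and 1.2]{MT}. For degenerate $f$, faces of positive dimension do contribute to $J_n(\lambda)$.

\begin{example}
Let $g$ be convenient and non-degenerate, and let $\lambda=e^{2\pi i/r}$ with $r\geq2$. Put $f=g^r+h$, where $h$ is general with support in the interior of $r\Gamma_\infty(g)$. The space $\Lambda_{r\gamma,1/r}$ for $f$ is the space $\Lambda_{\gamma,1}$ for $g$. Hence $J_n(\lambda)=\sum l^*(\gamma)$, summed over the interior vertices and edges of $\Gamma_\infty(g)$. For $g=x^2+y^2$ and $r=2$ we get $J_2(-1)=1$, although there is no interior vertex.
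\end{example}

The next two examples concern the error bounds and the hypothesis of tameness.

\begin{example}
The polynomial $f=\prod_i(1+x_i)^2$ is convenient, with $\delta(f)=1$ and one interior vertex $(2,\dots,2)$. Its monodromy has finite order, so $J_n(-1)=0$, whereas $\nu_0(-1)\geq1$. Thus Theorem \ref{thm:1} (i) is an equality here, and Theorem \ref{thm:2} (i) fails without tameness. For $n\geq3$, the polynomial $\prod_i(1+x_i)$ has trivial monodromy, $\delta=0$ and $\nu_0(1)\geq1$. So Theorem \ref{thm:3} (i) also needs tameness.
\end{example}

\begin{example}
The polynomial $x^3+x^2y^2+y^5$ is convenient and non-degenerate, with $p_g=4$ and $J_2(-1)=J_1(1)=1$. Let $f$ be obtained from it by a general linear change of coordinates. Then $\Gamma$ is the standard triangle of side $5$, so $\delta(f)=6-4=2$. By Proposition \ref{prp:explicit} (i), $\nu_0(-1)=\nu_0(1)=0$. Hence Theorem \ref{thm:3} (ii) is an equality for $\lambda=-1$.
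\end{example}

Finally, the face polynomials do not determine the remaining numbers of blocks, even when $\delta(f)=0$.

\begin{example}
Let $n=3$, and consider the convenient non-degenerate polynomials
\[
g_1=x^5+y^5+x^2y^2z+z^4,\qquad g_2=x^5+y^5+x^2y^2z+xz^3+z .
\]
Both polyhedra have the facet $v_1+v_2+v_3=5$. The other facets at infinity are
\begin{align*}
g_1&\colon\quad 8v_1+7v_2+10v_3=40,\quad 7v_1+8v_2+10v_3=40,\\
g_2&\colon\quad 6v_1+5v_2+8v_3=30,\quad 4v_1+5v_2+7v_3=25,\quad -10v_1+v_2+5v_3=5 .
\end{align*}
In both cases the interior lattice points are $(1,1,1)$, $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. After one general linear change of coordinates, the two polynomials therefore have the same polyhedron (the standard simplex of side $5$), the same face polynomials, and $\delta=0$. Both are tame.

Let $\lambda=e^{2\pi i/8}$, and compute $J_2(\lambda)$ in the original coordinates. For $g_1$ it is $1$, coming from the point $(1,1,2)\in\frac78\gamma$, where $\gamma$ joins $(2,2,1)$ and $(0,0,4)$. For $g_2$ it is $0$, since no lattice distance is divisible by $8$. So for $r\geq3$ the bound in Theorem \ref{thm:2} (ii) cannot in general be replaced by a multiple of $\delta(f)$.

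The same construction applies to $x^3+y^3+xyz+z^2$ and $x^3+y^3+xyz+z$. By the formula of Libgober--Sperber \cite{LS}, the eigenvalue $-1$ has multiplicity $1$ for the first and $0$ for the second. So already the third largest size, $J_{n-2}(-1)$, is not determined by the face polynomials.
\end{example}

\begin{thebibliography}{99}

\bibitem{Br} Broughton, S. A. ``Milnor numbers and the topology of polynomial hypersurfaces'', \textit{Invent. Math.} 92 (1988): 217--241.

\bibitem{Dimca} Dimca, A. ``Monodromy at infinity for polynomials in two variables'', \textit{J. Algebraic Geom.} 7 (1998): 771--779.

\bibitem{DS1} Dimca, A. and Saito, M. ``Monodromy at infinity and the weights of cohomology'', \textit{Compositio Math.} 138 (2003): 55--71. Numbering as in arXiv:math/0002214.

\bibitem{DS2} Dimca, A. and Saito, M. ``Number of Jordan blocks of the maximal size for local monodromies'', \textit{Compositio Math.} 150 (2014): 344--368.

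\bibitem{EV} Esnault, H. and Viehweg, E. \textit{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{GN} Garc\'ia L\'opez, R. and N\'emethi, A. ``On the monodromy at infinity of a polynomial map, II'', \textit{Compositio Math.} 115 (1999): 1--20.

\bibitem{JKSY} Jung, S.-J., Kim, I.-K., Saito, M. and Yoon, Y. ``Spectral pairs of Newton non-degenerate polynomials with isolated singularities'', arXiv:2611.03464.

\bibitem{Kh} Khovanskii, A. G. ``Newton polyhedra and the genus of complete intersections'', \textit{Funct. Anal. Appl.} 12 (1978): 38--46.

\bibitem{KM} Koll\'ar, J. and Mori, S. \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LS} Libgober, A. and Sperber, S. ``On the zeta function of monodromy of a polynomial map'', \textit{Compositio Math.} 95 (1995): 287--307.

\bibitem{MT} Matsui, Y. and Takeuchi, K. ``Monodromy at infinity of polynomial maps and Newton polyhedra (with Appendix by C. Sabbah)'', \textit{Int. Math. Res. Not.} (2013): 1691--1746. arXiv:0912.5144.

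\bibitem{MT2} Matsui, Y. and Takeuchi, K. ``On the sizes of the Jordan blocks of monodromies at infinity'', arXiv:1202.5077.

\bibitem{PS} Peters, C. and Steenbrink, J. H. M. \textit{Mixed Hodge structures}, Springer, 2008.

\bibitem{Sab} Sabbah, C. ``Hypergeometric periods for a tame polynomial'', \textit{Port. Math.} 63 (2006): 173--226.

\bibitem{Sai} Saito, M. ``Mixed Hodge modules'', \textit{Publ. Res. Inst. Math. Sci.} 26 (1990): 221--333.

\bibitem{Sta} Stapledon, A. ``Formulas for monodromy'', \textit{Res. Math. Sci.} 4 (2017). arXiv:1405.5355.

\bibitem{Ste} Steenbrink, J. H. M. ``Mixed Hodge structure on the vanishing cohomology'', in \textit{Real and complex singularities}, Sijthoff and Noordhoff (1977): 525--563.

\bibitem{SZ} Steenbrink, J. H. M. and Zucker, S. ``Variation of mixed Hodge structure I'', \textit{Invent. Math.} 80 (1985): 489--542.

\bibitem{TT} Takeuchi, K. and Tib\u ar, M. ``Monodromies at infinity of non-tame polynomials'', \textit{Bull. Soc. Math. France} 144 (2016). arXiv:1208.4584.

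\bibitem{Wang} Wang, H. ``Motivic vanishing cycles at infinity and toric Landau--Ginzburg mirror symmetry'', arXiv:2610.00289.

\bibitem{Yu} Yu, J.-D. ``Irregular Hodge filtration on twisted de Rham cohomology'', \textit{Manuscripta Math.} 144 (2014): 99--133.

\end{thebibliography}
\end{document}
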